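\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
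\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Generators and subalgebras of principal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At every noncritical level, the principal $W$-algebra of a simple Lie
algebra is generated by its Virasoro vector and at most two further vectors,
whose weights are given explicitly. Over the field of real rational
functions of the level, its only subalgebras containing the Virasoro vector
are the Virasoro algebra and the fixed point algebras of groups of diagram
automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=(V,Y,\1,\omega)$ be a simple vertex operator algebra. We call a vertex
subalgebra of $V$ conformal if it contains $\omega$. The obvious examples are
the subalgebra $\Vir$ generated by $\omega$ and the fixed point algebras
$V^H$ of groups of automorphisms. Quantum Galois theory \cite{DM,HMT}
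describes the subalgebras lying between $V^\Gamma$ and $V$ for a finite group
$\Gamma$: they are the $V^H$ with $H\le\Gamma$. It gives no information about
the other conformal subalgebras. Complete lists are known for the Virasoro
nets \cite{C} and for lattice theories of rank one \cite{DG,CGH}.

Let $\g$ be a finite dimensional simple Lie algebra with dual Coxeter number
$h^\vee$, and let $k\ne-h^\vee$. The principal $W$-algebra $\W^k(\g)$
\cite{FF} is freely generated by vectors whose weights are the degrees of the
basic invariants of the Weyl group. Far fewer vectors are needed if all
products are allowed. In type $A$ the vectors of weights $2$ and $3$ suffice
\cite{FKRW,ALY}. For the remaining classical types, generation by the vectors
of weights $2$ and $4$ was studied in \cite{KL}, where the algebra of type
$D$ is replaced by its orbifold of order $2$. These results lead to two
problems. One is to find small generating sets in all types and at all
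levels. The other is to determine which subalgebra an arbitrary vector
generates together with $\omega$.

We solve the first problem, and we solve the second when the level is an
indeterminate and the coefficients are real. We show that at every
noncritical level $\W^k(\g)$ is generated by $\omega$ and at most two of its
other free generators. In type $E_8$, for instance, these have weights $8$
and $12$. Our main result is that over $\R(k)$ the conformal subalgebras of
$\W^k(\g)$ are precisely $\Vir$ and the algebras $\W^k(\g)^H$, where $H$ is a
group of diagram automorphisms of $\g$. Thus every vector outside $\Vir$
generates, with $\omega$, the whole fixed point algebra of its stabilizer. If
the Dynkin diagram has no symmetry, there is nothing between $\Vir$ and
$\W^k(\g)$. We know of no earlier classification of this kind in rank greater
than one.

The classification is proved over any ordered extension of $\R$ in which
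$k+h^\vee$ is negative and infinitesimal. The central charge is then
infinitely large and the invariant form is positive definite, so our reality
condition is the one that defines unitary subalgebras. We also obtain a
statement at real levels of large central charge, with a bound that depends
on the weight of the first vector outside $\Vir$. We do not treat subalgebras
that are not stable under complex conjugation. Some restriction on the level
is necessary, as Remark \ref{Rem:special} shows.

In Section 2 we recall the free field realization of $\W^k(\g)$ and reduce
the first problem to Arnold's convolution of invariants \cite{Arn,Gi}. In
Section 3 we degenerate $\W^k(\g)$ to an algebra $\F$ of generalized free
fields. Degenerations of this kind were used in \cite{CL} to study orbifolds
and cosets, and it was observed in \cite{BW} that their first order term is a
finite dimensional Lie algebra. In Section 4 we prove the classification.
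Positivity forces the limit of a subalgebra to contain a linear or a
quadratic vector. The first order term and Dynkin's list of the subalgebras
containing a principal $sl_2$ then leave only a few cases.

\section{The vertex operator algebra $\W^k(\g)$ and its generators}
\label{Sect:generators}

We write $Y(v,z)=\sum_n v_{(n)}z^{-n-1}$. For $v$ of weight $d$ we put
$v(m)=v_{(m+d-1)}$. The Virasoro operators are $L(m)=\omega(m)$, and
$\p=L(-1)$.

Let $r$ be the rank of $\g$, $\h$ the real span of the coroots with the
normalized form $\la\ ,\ \ra$, $W$ the Weyl group and $\Gamma$ the group of
diagram automorphisms. Put $\kappa=k+h^\vee$. Let $\cH$ be the Heisenberg
vertex algebra over $\R[\kappa]$ with
\[
[x(m),y(n)]=m\kappa\la x,y\ra\delta_{m+n,0},\qquad x,y\in\h .
\]
Its elements are polynomials in the $x(-j)$, $j\ge1$. The symbol $\sigma(v)$
of $v\in\cH$ is the polynomial function on $\h$ obtained by setting $x(-j)=0$
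for $j\ge2$. For two polynomial functions put
$f*g=\la\nabla f,\nabla g\ra$. The symbol of a vector of weight $n$ is its
component of polynomial degree $n$, so Wick's theorem gives
\begin{equation}\label{eq:symbol}
\sigma(\p v)=0,\qquad \sigma(u_{(-1)}v)=\sigma(u)\sigma(v),\qquad
\sigma(u_{(1)}v)=\kappa\,\sigma(u)*\sigma(v).
\end{equation}

We use the Miura realization (\cite{FF}, \cite[Chapters 15, 16]{FB},
\cite{Ara}). There is a $\Gamma$-stable graded vertex subalgebra $\W$ of
$\cH$, defined over $\Q[\kappa]$, whose specialization at any $\kappa\in\C$
is $\W^k(\g)$. It has $r$ homogeneous free generators. This means that the
ordered monomials in these vectors and their derivatives, with respect to the
product $u_{(-1)}v$, form a basis. For each value of $\kappa$ their symbols
are basic invariants of $W$. The generator of weight $2$ is $\kappa\omega$.
Moreover, $u_{(n)}v\in\kappa\W$ for $u,v\in\W$ and $n\ge0$. In particular
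$L(m)$ preserves $\W$ for $m\ge-1$.

\begin{thm}\label{Thm:generators}
Let $r\ge2$ and let $k\ne-h^\vee$ be a complex number. Then $\W^k(\g)$ is
generated by $\omega$ and the free generators of the following weights.
\[
\begin{array}{c|c|c|c|c|c|c|c}
A_r& B_r,\ C_r& D_r& G_2& F_4& E_6& E_7& E_8\\ \hline
3& 4& 4,\ r& 6& 6,\ 8& 5,\ 6& 6,\ 8& 8,\ 12
\end{array}
\]
\end{thm}

\begin{proof}
We first show that the basic invariants of degree $2$ and of the listed
degrees generate $\C[\h]^W$ under multiplication and $*$. Let $I$ be the
ideal of invariants of positive degree. We call the elements of $I^2$
decomposable. Since $I^2*I\subset I^2$, the space $I/I^2$ is an algebra under
$*$, and it is enough to generate this algebra.

Let $p_j$ denote the $j$th power sum of the usual coordinates. In type
$A_{n-1}$ we have $p_3*p_j=3j(p_{j+1}-p_2p_{j-1}/n)$. In types $B$, $C$ and
$D$ we have $p_4*p_{2j}=8jp_{2j+2}$, and in type $D$ the remaining basic
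invariant is $x_1\cdots x_r$. This settles the classical types, and type
$G_2$ needs no proof.

In type $F_4$ let $f_2,f_6,f_8,f_{12}$ be basic invariants and let $x$ be a
regular eigenvector of a Coxeter element. A homogeneous invariant vanishes at
$x$ unless its degree is divisible by $12$. The matrix $((f_i*f_j)(x))$ is
nonsingular because $x$ is regular. Its row for $f_6$ shows that
$(f_6*f_8)(x)\ne0$, so $f_6*f_8$ is indecomposable.

In type $E$ we use the description of the linearized convolution
\cite{Arn,Gi} (see also \cite{Du}). Let $Q$ be the graded local algebra of
the simple singularity of the same type. There is a linear isomorphism
$\theta:I/I^2\to Q$ which lowers degrees by $2$ and satisfies
\[
\theta(f*g)=(\deg f+\deg g-2)\,\theta(f)\theta(g).
\]
The singularities are $x^4+y^3$, $x^3y+y^3$ and $x^5+y^3$. The algebra $Q$ is
generated by $1,x,y$, and the degrees of $(x,y)$ are $(3,4)$, $(4,6)$ and
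$(6,10)$, respectively. This proves our assertion on $\C[\h]^W$.

Now let $A$ be the subalgebra generated by the vectors in the theorem. By
\eqref{eq:symbol} and $\kappa\ne0$ we get $\sigma(A)=\C[\h]^W$. For a free
generator $w$, take $v\in A$ of the same weight with $\sigma(v)=\sigma(w)$.
Then $v-w$ is a combination of monomials in generators of smaller weight. By
induction on the weight, $A$ contains all the free generators.
\end{proof}

\begin{rmk}
The same vectors generate the simple quotient of $\W^k(\g)$. By \cite{ACL}
this applies to the commutant of $L_{\ell+1}(\g)$ in
$L_\ell(\g)\otimes L_1(\g)$, for simply laced $\g$ and every positive integer
$\ell$.
\end{rmk}

\section{The free field algebra $\F$}\label{Sect:F}

Let $\fl$ be the split real form of the Langlands dual of $\g$, and let
$\fs=\R e+\R h+\R f$ be its standard principal $sl_2$, which is fixed by
$\Gamma$. Put $U=\ker\ad f$. For $a\in U$ let $V_a$ be the $\fs$-submodule of
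$\fl$ generated by $a$. We have $U=\oplus_d U_d$, where the nonzero vectors
$a\in U_d$ are the lowest weight vectors with $\dim V_a=2d-1$. We call $d$
the weight of $a$. The weights which occur are the degrees of $W$. Thus
$\dim U_d\le1$, except that $\dim U_r=2$ in type $D_r$ with $r$ even.

By Dynkin's theorem \cite{Dy}, the subalgebras $\fk$ with
$\fs\subsetneq\fk\subsetneq\fl$ are given by
\begin{equation}\label{eq:Dynkin}
\begin{gathered}
C_n\subset A_{2n-1},\quad B_n\subset A_{2n}\quad(n\ge2),\qquad
B_{n-1}\subset D_n\quad(n\ge4),\\
F_4\subset E_6,\qquad G_2\subset D_4,\qquad G_2\subset B_3,\qquad
G_2\subset A_6.
\end{gathered}
\end{equation}
Here $\fk=\fl^\Gamma$, except for $B_3\subset D_4$ and the last two pairs.

We need one calculation in $sl_7$. Take $e=\sum_i i(7-i)E_{i,i+1}$ and
$f=\sum_iE_{i+1,i}$. Then $U_{m+1}=\R f^m$, and
$z=\diag(1,-1,-1,0,1,1,-1)$ lies in $V_{f^3}$. For $m=2,3,4,6$ the value of
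$\tr(z[e^m,f^m])$ is $-288$, $-4320$, $-28800$ and $1036800$, respectively.
Hence, with respect to the Killing form,
\begin{equation}\label{eq:sl7}
[V_a,V_a]\not\perp V_c\quad\text{if $c$ has weight $4$ and $a$ has weight
$3$, $4$, $5$ or $7$.}
\end{equation}
The case $a=c$ takes place in $so_7$. So it holds in type $B_3$, and for a
suitable $c\in U_4$ in type $D_4$.

The quotient $\W/\kappa\W$ is a Poisson vertex algebra with products
$u_{[n]}v=\kappa^{-1}u_{(n)}v$, $n\ge0$. By \cite{FF} it is the classical
$W$-algebra of $\fl$. It has quasi-primary generators $w_a$, depending
linearly and $\Gamma$-equivariantly on $a\in U$, whose brackets have the
following properties \cite{BW,DKV}.

\begin{enumerate}
\item[(P1)] The constant term of $(w_a)_{[n]}w_b$ is zero for homogeneous
$a,b$ unless they have the same weight $d$ and $n=2d-1$. On $U_d$ it is a
nonzero multiple of the Killing pairing of $a$ with $(\ad e)^{2d-2}b$.
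\item[(P2)] Let $a,b,c$ have weights $d,d',d''$, and let $c$ belong to a
homogeneous basis of $U$ which is orthogonal for this form. The bracket of
$w_a$ and $w_b$ has a linear term in $\R[\p]w_c$ if and only if
$[V_a,V_b]\not\perp V_c$. In that case $n=d+d'-d''-1$ lies between $0$ and
$2d-2$, and $w_c$ itself occurs in $(w_a)_{[n]}w_b$.
\end{enumerate}

These linear terms are determined up to one scalar by covariance under
$L(\pm1)$. If $d=d'=d''=4$, their contribution to the bracket of the local
functionals $\int\varphi w_a$ and $\int\psi w_b$ is a multiple of
$\int w_c\,\tau(\varphi,\psi)$, where $\tau$ is the transvectant
\begin{equation}\label{eq:tau}
\tau(\varphi,\psi)=\varphi'''\psi-2\varphi''\psi'+2\varphi'\psi''
-\varphi\psi'''.
\end{equation}
We lift the $w_a$ equivariantly to free generators of $\W$, denoted by the
same letters.

From now on $\K$ is an ordered field containing $\R$, $t\in\K$ is a positive
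infinitesimal and $\kappa=-t^2$. The basic example is $\K=\R(t)$. Let $\cO$
be the valuation ring of bounded elements of $\K$ and $\fm$ its maximal
ideal, so that $\cO/\fm=\R$. Put $\W_\K=\K\otimes_{\R[\kappa]}\W$ and
$u_a=t^{-1}w_a$. Let $\cL$ be the $\cO$-span of the ordered monomials in the
$u_a$ and their derivatives. For $n\ge0$ we have
\begin{equation}\label{eq:rescale}
(u_a)_{(n)}u_b=-\kappa^{-1}(w_a)_{(n)}w_b\in\W\subset\cL .
\end{equation}
By the usual reordering of monomials \cite{DK}, $\cL$ is a vertex algebra
over $\cO$. It is stable under $L(1)$, since $L(1)w_a\in\kappa\W$. We define
\[
\F=\cL/\fm\cL .
\]
We write $\bar v$ for the image of $v\in\cL$ and identify $\bar u_a$ with
$a$. For a graded subspace $A$ of $\W_\K$, let $\bar A$ be the image of
$A\cap\cL$. Since $\cO$ is a valuation ring, $A$ and $\bar A$ have the same
graded dimension.

Only the constant term of \eqref{eq:rescale} survives in $\F$. Hence $\F$ is
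the symmetric algebra of $\R[\p]U$, with products given by Wick's theorem.
For $a,b\in U_d$ put $(a,b)=(-1)^da_{(2d-1)}b$. This form is nondegenerate by
(P1). At $\kappa=0$ the component of $w_a\in\cH$ of polynomial degree one is
$\p^{d-1}\xi(-1)\1$ for some $\xi\in\h$, and a single contraction gives
$(a,a)=(2d-1)!\la\xi,\xi\ra$. So the form is positive definite.

If $a\in U_d$ belongs to an orthonormal homogeneous basis, then $a(m)=0$ on
$\F$ for $|m|<d$. For $m\ge d$ the operators $a(-m)$ and $(-1)^da(m)$ are
positive multiples of multiplication by, and differentiation with respect to,
the variable $\p^{m-d}a$.

The weight one space of $\W_\K$ is zero, so $\W_\K$ has a symmetric invariant
bilinear form with $(\1,\1)=1$ \cite{Li}. It takes values in $\cO$ on $\cL$.
For the induced form on $\F$, the adjoint of $a(-m)$ is $(-1)^da(m)$. Thus
the forms on $\F$ and $\W_\K$ are positive definite. If $A$ is a graded
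$L(1)$-stable subalgebra of either algebra, then $A^\perp$ is stable under
$\p$ and under the modes of $A$. By skew symmetry,
\begin{equation}\label{eq:perp}
(v,x(0)v)=0\qquad\text{for } v\in A,\ x\in A^\perp .
\end{equation}

For a graded subspace $E$ of $U$, let $\F(E)$ be the subalgebra generated by
$E$. A subalgebra $B$ containing $E$ is stable under multiplication by and
differentiation with respect to the variables of $\F(E)$. Hence
\begin{equation}\label{eq:split}
B=\F(E)\otimes C,\qquad C=B\cap\F(E^\perp).
\end{equation}
For $E\subset U_d$ with orthonormal basis $\{b_i\}$, put $q_E=\sum_ib_i^2$.
We write $O(E)$ for the orthogonal group.

\begin{lem}\label{Lem:minimal}
Let $C\ne\R\1$ be a graded $L(1)$-stable subalgebra of $\F$, and let $n$ be
the least positive integer with $C_n\ne0$. Then either $C_n\subset U_n$, or
$q_E\in C$ for some nonzero subspace $E$ of $U_{n/2}$.
\end{lem}

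\begin{proof}
Let $v\in C_n$, and let $a\in U_d$ with $2d<n$. Then $a^2\in C^\perp$, and
\begin{equation}\label{eq:positive}
(v,(a^2)(0)v)=2(-1)^d\sum_{m\ge d}(a(m)v,a(m)v).
\end{equation}
By \eqref{eq:perp} and positivity, $v$ involves no generator of weight less
than $n/2$. Also $L(1)v\in C_{n-1}=0$. Hence $v=b+q_M$, where $b\in U_n$ and
$q_M=\sum M_{ij}b_ib_j$ for a real symmetric matrix $M$ and an orthonormal
basis $\{b_i\}$ of $U_{n/2}$. Since $b(0)=0$ and $q_M(0)b=0$, the vector
$v(0)^jv$ is a nonzero multiple of $q_{M^{j+1}}$ for each $j\ge1$. The
projection onto the image $E$ of $M$ is a linear combination of these powers
of $M$. So $q_E\in C$.
\end{proof}

The induction in the next proof is of the kind used in
\cite[Theorem 2.1]{DLWY} and in \cite{L}. The first assertion is a chiral
analog of a result on Wick polynomials in \cite{LS}.

\begin{lem}\label{Lem:quadratic}
Let $E\subset U_d$ have orthonormal basis $\{b_i\}$, and let $C$ be a
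subalgebra of $\F$ containing $q_E$. Then $C\supset\F(E)^{O(E)}$, and $C$ is
stable under the polarization operators
\[
\sum_i(\p^jb_i)\frac{\partial}{\partial(\p^lb_i)},\qquad j,l\ge0 .
\]
\end{lem}

\begin{proof}
Put $q_j=\sum_ib_i\,\p^jb_i$. Modulo derivatives of quadratic invariants, the
quadratic invariants of weight $2d+j$ are spanned by $q_j$, and they vanish
if $j$ is odd. Up to a nonzero scalar, $q_E(-2)$ acts on quadratic vectors as
the derivation with
\[
\p^jb_i\mapsto\alpha_j\p^{j+2}b_i,\qquad\alpha_j=(j+2d-1)!/(j+2)! .
\]
For even $j$ this derivation sends $q_j$ to $(\alpha_j+\alpha_0)q_{j+2}$
modulo derivatives. By induction $C$ contains all quadratic invariants. They
generate the commutative algebra $\F(E)^{O(E)}$ \cite{We}, and $u_{(-1)}v$
differs from $uv$ by terms of smaller degree. Hence $C\supset\F(E)^{O(E)}$.

The mode $q_j(n)$ has the form
$\sum_m\pi_j(m)\sum_i{:}b_i(n-m)b_i(m){:}$, where $\pi_j$ is a polynomial of
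degree $j$. Only finitely many $m$ contribute on a given vector. By
interpolation, each operator $\sum_i{:}b_i(n-m)b_i(m){:}$ preserves $C$.
\end{proof}

Next we compare primary vectors with their limits. For $n>0$ put
\[
\cP_n=\{v\in\F(U_2^\perp)_n\mid L(1)v=0\}.
\]
This space is graded by polynomial degree.

\begin{lem}\label{Lem:primary}
Let $A$ be a conformal subalgebra of $\W_\K$, and let $P_n$ be its space of
Virasoro primary vectors of weight $n>0$. Then $\bar P_n=\cP_n\cap\bar A$.
\end{lem}

\begin{proof}
The image of $t\omega$ spans $U_2$. So $U_2\subset\bar A$ and
$\bar P_n\subset\cP_n\cap\bar A$. By \eqref{eq:split} the graded dimension of
$\bar A$ is
\[
\prod_{m\ge2}(1-q^m)^{-1}
\Big(1+\frac1{1-q}\sum_{n>0}\dim(\cP_n\cap\bar A)\,q^n\Big).
\]
As the form is definite, $\1$ and the $P_n$ generate $A$ as a Virasoro
module. So the graded dimension of $A$ is at most the same expression with
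$\dim P_n$ in place of $\dim(\cP_n\cap\bar A)$. This forces equality for all
$n$.
\end{proof}

Applying the lemma to $\W_{\R(t)}$, we choose a linear $\Gamma$-equivariant
lift $v\mapsto\hat v$ of $\cP_n$ to primary vectors of $\cL$ defined over
$\R(t)$. The substitution $t\mapsto-t$ fixes $\W$ and changes the sign of
each $u_a$. After averaging, we may assume that it multiplies $\hat v$ by
$(-1)^j$ when $v$ has degree $j$.

Finally we describe the first order term. Let $a\in U_d$ and $0\le n\le2d-2$.
Then $t^{-1}(u_a)_{(n)}$ preserves $\cL$ and induces an operator $D^a_n$ on
$\F$. For $b\in U$, the vector $-D_n^ab$ is the linear part of
$(w_a)_{[n]}w_b$ by \eqref{eq:rescale}. The commutator formula shows that
\begin{equation}\label{eq:Leibniz}
D^a_n(b^2)\equiv2b\,D^a_nb\pmod{\R\1}.
\end{equation}
More generally, suppose that $v\in\cL$ has weight $d$, that $\bar v=a$, and
that $v$ is congruent modulo $t\cL$ to an $\cO$-combination of the $u_b$ with
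$b\in U_d$. Then
\begin{equation}\label{eq:first-order}
t^{-1}v_{(n)}\ \text{ induces }\ D^a_n+\psi_{(n)}\ \text{ on $\F$, for some
$\psi\in\F_d$ independent of $n$.}
\end{equation}
This applies to $v=\hat a$. If $v$ lies in a conformal subalgebra $A$, the
induced operator preserves $\bar A$.

\section{The conformal subalgebras of $\W_\K$}\label{Sect:subalgebras}

The following is our main result.

\begin{thm}\label{Thm:main}
The conformal subalgebras of $\W_\K$ are $\Vir$ and the algebras $\W_\K^H$
for the subgroups $H$ of $\Gamma$. The same holds for $\W$ over the field
$\R(\kappa)$.
\end{thm}

We prepare four lemmas. In the first three, $A$ is a conformal subalgebra of
$\W_\K$.

\begin{lem}\label{Lem:trace}
Let $q_E\in\bar A$ with $0\ne E\subset U_d$. Let $c\in U_m$ with $2<m<2d$,
and suppose that $\hat c\perp A$. Then $[V_b,V_b]\perp V_c$ for some nonzero
$b\in E$.
\end{lem}

\begin{proof}
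Apply \eqref{eq:perp} to $\hat c$ and a lift of $q_E$ in $A\cap\cL$, and
divide by $t$. By \eqref{eq:first-order} we obtain
$(q_E,(D^c_{m-1}+\psi(0))q_E)=0$ with $\psi\in\F_m$. Since $m<2d$, a monomial
of $\psi$ has at most one factor from $\R[\p]E$. So $(q_E,\psi(0)q_E)=0$. By
\eqref{eq:Leibniz}, the quadratic form $b\mapsto(b,D^c_{m-1}b)$ on $E$ has
trace zero. It therefore vanishes at some real $b\ne0$. Then
$[V_c,V_b]\perp V_b$ by (P2), and the assertion follows from the invariance
of the Killing form.
\end{proof}

\begin{lem}\label{Lem:lowest}
Suppose that $A\ne\Vir$, and let $n$ be the least integer with
$A_n\ne\Vir_n$. Then one of the following holds.

$(1)$ $\fl$ has type $A_2$ and $A\supset\W_\K^\Gamma$.

$(2)$ $U_n\cap\bar A\ne0$, and for each $a\in U_n\cap\bar A$ the space
$\sum_{b\in U\cap\bar A}V_b$ is stable under $\ad V_a$.
\end{lem}

\begin{proof}
Write $\bar A=\F(U_2)\otimes C$. The least positive weight of $C$ is $n$, and
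all primary vectors of $\W_\K$ of positive weight less than $n$ are
orthogonal to $A$. We treat the two alternatives of Lemma \ref{Lem:minimal}
in turn.

Suppose that $q_E\in C$ with $0\ne E\subset U_d$ and $n=2d$. Then Lemma
\ref{Lem:trace} applies to every $c$ of weight strictly between $2$ and $2d$.
Assume that $\dim E=2$, so that the type is $D_r$ with $d=r$ even. Put
$\pi=x_1\cdots x_r$. Modulo decomposable invariants,
\[
(\alpha p_r+\beta\pi)*(\alpha p_r+\beta\pi)\equiv
\Big(r^2\alpha^2+\frac{\beta^2}{r-1}\Big)p_{2r-2}.
\]
By \eqref{eq:symbol}, the generator $w_c$ of weight $2r-2$ occurs in
$(w_b)_{[1]}w_b$ for every nonzero $b\in E$. In view of (P2), this
contradicts Lemma \ref{Lem:trace}.

Hence $E=\R b$. Each constituent of $[V_b,V_b]$ has weight less than $2d$, so
$[V_b,V_b]\subset\fs$. Thus $\fs+V_b$ is a subalgebra, and by
\eqref{eq:Dynkin} it is simple of rank two. It has an involution whose fixed
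point algebra is $\fs$. An inner automorphism fixing a principal $sl_2$
pointwise is trivial, so this subalgebra has type $A_2$. It is all of $\fl$
by \eqref{eq:Dynkin}. Now $\cP_6=\R b^2$, and $A$ contains $\widehat{b^2}$ by
Lemma \ref{Lem:primary}. The conformal subalgebra generated by this vector
lies in $\W_\K^\Gamma$, and its limit contains $\F^\Gamma$ by Lemma
\ref{Lem:quadratic}. Comparing graded dimensions, we obtain (1).

Suppose now that $C_n\subset U_n$. By Lemma \ref{Lem:primary}, the primary
vectors of $A_n$ have a basis $\{v_i\}$ in $\cL$ which lifts an orthonormal
basis of $C_n$. Write
\[
v_i=x_i+s\,y_i,\qquad s\in\fm .
\]
Here $x_i$ is an $\cO$-combination of the $\hat b$ with $b\in U_n$, and $y_i$
is an $\cO$-combination of the $\hat v$ with $v\in\cP_n$ of degree at least
two. We claim that we can take $s\in t\cO$.

If not, we may choose $s$ and the numbering so that $\bar y_1\ne0$ and
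$t/s\in\fm$. The polynomial $\bar y_1$ involves a generator $b$ of weight $d$
with $2<d\le n/2$. Put $\Lambda=\widehat{b^2}$ and $T(x,y,z)=(x,y(0)z)$. In
$\F$, if $x,z\in\cP_n$ and $y\in\cP_m$ with $m\le n$, then $T(x,y,z)=0$ as
soon as one argument lies in $U_n$. So the corresponding values on the chosen
lifts lie in $t\cO$. Those with middle argument $\Lambda$ and two linear
outer arguments are even functions of $t$. Hence
\[
T(x_1,\Lambda,x_1)\in t^2\cO,\qquad
T(x_1,\Lambda,y_1),\ T(y_1,\Lambda,x_1)\in t\cO .
\]
On the other hand $T(y_1,\Lambda,y_1)$ is a unit by \eqref{eq:positive}.
Therefore
\begin{equation}\label{eq:unit}
T(v_1,\Lambda,v_1)\in s^2\cO^\times .
\end{equation}
Let $\Lambda'$ be the orthogonal projection of $\Lambda$ onto $A$. It is
primary, and it is zero if $2d<n$. If $2d=n$, then $(\Lambda,v_i)\in s\cO$
for all $i$, so $\Lambda'\in\sum_is\cO v_i$. Since
$T(v_1,v_i,v_1)\in t\cO+s^3\cO$, we get $T(v_1,\Lambda',v_1)\in s^2\fm$ in
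both cases. By \eqref{eq:perp} this contradicts \eqref{eq:unit}, and the
claim follows.

Thus each $a\in C_n$ has a lift in $A$ to which \eqref{eq:first-order}
applies. Let $b\in U\cap\bar A$ be homogeneous of weight greater than $2$.
Its weight is at least $n$, so $\psi_{(j)}b=0$ for $\psi\in\F_n$ and
$0\le j\le2n-2$. Hence $D^a_jb\in\bar A$. The space $\bar A\cap\R[\p]U$ is
stable under $L(\pm1)$, so it equals $\R[\p](U\cap\bar A)$. Now (P2) gives
(2).
\end{proof}

The next lemma says that the inclusions \eqref{eq:Dynkin} do not give
inclusions of $W$-algebras.

\begin{lem}\label{Lem:folding}
Let $\fk\subset\fl$ be a pair in \eqref{eq:Dynkin} other than
$B_3\subset D_4$. If $\fl$ has type $D_4$, assume that
$A\subset\W_\K^\Gamma$. Then $\bar A\ne\F(U\cap\fk)$.
\end{lem}

\begin{proof}
Suppose that equality holds, and let $r'$ be the rank of $\fk$. The ordered
monomials in lifts of a homogeneous basis of $U\cap\fk$ and their derivatives
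form a basis of $A$. So $\sigma(A)$ is generated by $r'$ indecomposable
invariants, whose degrees are those of $\fk$. It is closed under $*$ by
\eqref{eq:symbol}.

Let $\fk$ have type $G_2$, so that $\sigma(A)=\K[p_2,g]$ with $\deg g=6$. In
type $D_4$ we restrict to $x_4=0$, and in type $A_6$ to $\h^\Gamma$. Each of
these is the fixed space of an isometry preserving $g$, so restriction
respects $*$. It also keeps $g$ indecomposable. We may therefore assume that
$W$ has type $B_3$. Let $e_1,e_2,e_3$ be the elementary symmetric functions
of $x_1^2,x_2^2,x_3^2$. We can take $g=e_3+\alpha e_1e_2$, and then
\[
\tfrac14\,g*g\equiv(1+6\alpha)e_2e_3+5\alpha^2e_1e_2^2\pmod{e_1^2}.
\]
The right hand side is never zero, whereas every element of $\K[e_1,g]$ of
degree $10$ is divisible by $e_1^2$. This is a contradiction.

For $B_{r-1}\subset D_r$ with $r\ge5$, the algebra $\sigma(A)$ contains $p_2$
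and $p_4$, and hence all $p_{2j}$. Its transcendence degree is then $r>r'$,
which is impossible.

It remains to consider $\fk=\fl^\Gamma$ in types $A$ and $E_6$. Let $S$ be
the real algebra generated under multiplication and $*$ by the invariants of
degrees $2,4$ in type $A$, and of degrees $2,6,8$ in type $E_6$. Then
$S\subset\sigma(A)$, and $\Gamma$ fixes $S$. Let $W'$ be the Weyl group of
$\fk$, acting on $\h^\Gamma$. The basic invariants of $W$ of even degree
restrict to basic invariants of $W'$ \cite{Sp}. So the restriction
$S\to\R[\h^\Gamma]^{W'}$, which respects $*$, is surjective by the proof of
Theorem \ref{Thm:generators}. As $S$ is a domain of transcendence degree at
most $r'$, it is an isomorphism.

Let $\varpi_i$ be the fundamental weights in Bourbaki's numbering. There is
now a point $x\in\C\otimes\h^\Gamma$ with $g(x)=g(\varpi_1)$ for all
$g\in S$. For a real reflection group, the gradients of the invariants at a
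point span the fixed space of its stabilizer, and this space is
nondegenerate. The matrix $(g*g')_{g,g'\in S}$ has rank one at $\varpi_1$,
hence also at $x$. So $x$ is conjugate under $W'$ to a multiple of the sum
over a $\Gamma$-orbit of fundamental weights.

In type $A_{n-1}$, $n\ge4$, the function $p_4/p_2^2$ takes values of the form
$1/(2i)$, with $i\ge1$ an integer, at these sums. Its value at $\varpi_1$ is
$(n^2-3n+3)/(n^2-n)>1/2$. In type $E_6$ put $g_j=\sum_{\alpha>0}\alpha^j$.
The following table lists the numbers of positive roots taking the values
$1,2,\dots$ at each point, and the resulting value of $256g_6/g_2^3$.
\[
\begin{array}{c|c|c|c|c}
\varpi_1&\varpi_2&\varpi_1+\varpi_6&\varpi_4&\varpi_3+\varpi_5\\ \hline
16&20,1&16,8&18,9,2&12,12,4,3\\ \hline
1&14/9&11/9&38/27&37/27
\end{array}
\]
In both types we have reached a contradiction.
\end{proof}

Suppose that $\Gamma\ne1$ and that the type is not $A_2$. Let $d_0$ be the
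least weight greater than $2$ in $U^\Gamma$. Thus $d_0=6$ in types $D_4$ and
$E_6$, and $d_0=4$ otherwise. In each case $\cP_{d_0}=U_{d_0}$ is spanned by
one $\Gamma$-invariant vector $a_0$.

\begin{lem}\label{Lem:orbifold}
In this situation $\omega$ and $\hat a_0$ generate $\W_\K^\Gamma$.
\end{lem}

\begin{proof}
We may take $\K=\R(t)$. Let $B\subset\W_\K^\Gamma$ be the subalgebra
generated by the two vectors. It agrees with $\Vir$ in weights less than
$d_0$. By \eqref{eq:Dynkin}, $\fs$ and $V_{a_0}$ generate $\fl^\Gamma$. So
$U^\Gamma\subset\bar B$ by Lemma \ref{Lem:lowest}. Let $N$ be the orthogonal
complement of $U^\Gamma$ in $U$, and write
\[
\bar B=\F(U^\Gamma)\otimes C,\qquad C\subset\F(N)^\Gamma .
\]
We must show that $C=\F(N)^\Gamma$. We have $C\ne\R\1$ by Lemma
\ref{Lem:folding}. Since $N^\Gamma=0$, Lemma \ref{Lem:minimal} gives
$q_E\in C$ for some nonzero homogeneous subspace $E$ of $N$.

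First let $|\Gamma|=2$. Then $\Gamma$ acts as $-1$ on $N$, and $N$ has a
basis whose members have distinct weights. Let $b$ be a member of this basis
with $b^2\in C$. Let $b'\ne b$ be another member with
$[V_{a_0},V_b]\not\perp V_{b'}$. The vector $\psi$ attached to $\hat a_0$ in
\eqref{eq:first-order} is $\Gamma$-invariant of weight $d_0$, so it lies in
$\F(U^\Gamma)$. Hence $b\,D^{a_0}_jb\in C$ for $0\le j\le2d_0-2$ by
\eqref{eq:Leibniz}. For some $j$ the vector $D^{a_0}_jb$ involves $b'$, by
(P2). By Lemma \ref{Lem:quadratic}, this vector belongs to the space of all
$x\in\R[\p]N$ with $x\cdot\R[\p]b\subset C$. This space is graded and stable
under $L(\pm1)$, so it contains $b'$. Thus $bb'\in C$.

If $d$ is the weight of $b$, then $(bb')_{(2d-1)}(bb')$ is the sum of a
nonzero multiple of $b'^2$ and a quadratic vector of $\F(\R b)$. So
$b'^2\in C$. Similarly, if $b,b',b''$ are distinct and $bb',bb''\in C$, then
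$(bb')_{(2d-1)}(bb'')$ is a nonzero multiple of $b'b''$. The
$\fl^\Gamma$-module $\fl/\fl^\Gamma$ is irreducible, so these steps reach all
products of two members of the basis. By polarization $C$ contains all
quadratic vectors of $\F(N)$. Induction on the degree gives
$C=\F(N)^\Gamma$.

Now let the type be $D_4$. Then $N=U_4$ is the two dimensional irreducible
module for $\Gamma=S_3$. So $E=N$ and $C\supset\F(N)^{O(N)}$. The commutative
algebra $\F(N)^\Gamma$ is generated by its quadratic and cubic elements, and
the cubic ones are the polarizations of a single cubic form on $N$ \cite{We}.
They form an irreducible module for the polarization operators. By Lemma
\ref{Lem:quadratic}, $C$ is stable under these operators, and in particular
it is graded by degree. It therefore suffices to find an element of $\bar B$
with a nonzero cubic component in $\F(N)$.

Let $w_1,w_2$ be the generators attached to an orthonormal basis of $N$, and
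put
\[
P=\sum_i(w_i)_{(-1)}w_i,\qquad P'=\sum_i(\p w_i)_{(-1)}\p w_i .
\]
These vectors lie in $B$, since $\bar B$ and $\F^\Gamma$ agree in weights
less than $12$. The vector $z=t^{-4}P_{(0)}P'$ lies in $B\cap\cL$. Its limit
is a quadratic invariant of $O(N)$ of odd weight, hence equals $\p g$ for
some quadratic $g\in C$. Lift $g$ to $g_0+tg_1\in B$, where $g_1\in\cL$ and
$g_0$ is a real combination of quadratic monomials in the $u_a$ and their
derivatives. Then
\[
z'=t^{-1}(z-\p g_0)-\p g_1\in B\cap\cL .
\]
The vector $t^2(z-\p g_0)$ lies in $\W$, and at $\kappa=0$ it has the same
cubic part as $-P_{[0]}P'$. So, modulo derivatives, the cubic part of
$\bar z'$ is that of $-P_{[0]}P'$.

Set the generators in $U^\Gamma$ equal to zero. By \eqref{eq:tau}, this cubic
part is then, modulo derivatives, a nonzero multiple of
\[
\sum_{i,j,l}\gamma_{ijl}\,w_l\,\tau(w_i,w_j''),
\]
where the $\gamma_{ijl}$ are the coefficients of the linear terms in (P2). By
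\eqref{eq:sl7} we may choose the basis so that $\gamma_{111}\ne0$. Put
$w_2=0$ and $w_1=\varphi=e^x+e^{-2x}$. The constant term of
$\varphi\,\tau(\varphi,\varphi'')$, as a Laurent polynomial in $e^x$, is
$63$. A derivative has constant term zero. Hence $\bar z'$ has the required
component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $A\ne\Vir$ be a conformal subalgebra. The algebra $\W_\K$ is simple over
every extension field, since its form is nondegenerate. By \cite{DM,HMT}, the
subalgebras containing $\W_\K^\Gamma$ are the $\W_\K^H$. (This result is
stated over $\C$. It applies here because each such subalgebra is defined
over a countable field, which can be embedded in $\C$.) So it is enough to
show that $A\supset\W_\K^\Gamma$.

We may assume that Lemma \ref{Lem:lowest} (2) holds. Take
$0\ne a\in U_n\cap\bar A$, and let $\fk$ be the Lie algebra generated by
$\fs$ and $V_a$. Then $M=\sum_{b\in U\cap\bar A}V_b$ is a $\fk$-submodule of
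$\fl$ containing $\fk$. If $\fk=\fl$, then $\bar A=\F$ and $A=\W_\K$.
Otherwise $\fk\subset\fl$ is one of the pairs \eqref{eq:Dynkin}.

Suppose that it is $G_2\subset B_3$ or $G_2\subset A_6$. Then $n=6$. The
module $\fl/\fk$ has an irreducible constituent of dimension $7$, which
corresponds to $U_4$. In type $A_6$ there is one more, of dimension $27$,
which corresponds to $U_3+U_5+U_7$. Since $n=6$, neither occurs in $M$. So
$M=\fk$, and $\bar A=\F(U\cap\fk)\otimes C$ with $C\cap U=0$. By Lemmas
\ref{Lem:folding} and \ref{Lem:minimal}, $C$ contains $b^2$ for a nonzero
$b\in U$ of weight $3$, $4$, $5$ or $7$. For $0\ne c\in U_4$ we have
$\hat c\perp A$, so $[V_b,V_b]\perp V_c$ by Lemma \ref{Lem:trace}. This
contradicts \eqref{eq:sl7}.

For all the other pairs, $a_0$ is defined and belongs to $\fk$. Hence
$\cP_{d_0}\subset\bar A$, and $\hat a_0\in A$ by Lemma \ref{Lem:primary}.
Lemma \ref{Lem:orbifold} gives $A\supset\W_\K^\Gamma$. The assertion over
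$\R(\kappa)$ follows by extending scalars to $\R(t)$.
\end{proof}

We finish with consequences at numerical levels. If $k$ is real, the real
form of $\W$ defines a complex conjugation on $\W^k(\g)$.

\begin{cor}\label{Cor:levels}
$(1)$ Let $v\in\W$ be a vector which does not lie in $\Vir$ over
$\R(\kappa)$, and let $H$ be its stabilizer in $\Gamma$. Then $\omega$ and
$v$ generate $\W^k(\g)^H$ for all but countably many $k\in\C$. If $H=1$,
there are only finitely many exceptions.

$(2)$ For every integer $n$ there is an $\epsilon>0$ with the following
property. Let $-\epsilon<k+h^\vee<0$, and assume that $k$ is transcendental
if $\Gamma\ne1$. Let $A$ be a conformal subalgebra of $\W^k(\g)$ which is
stable under complex conjugation and differs from $\Vir$ in some weight at
most $n$. Then $A=\W^k(\g)^H$ for a subgroup $H$ of $\Gamma$.
\end{cor}

\begin{proof}
Over $\R(\kappa)$, the subalgebra generated by $\omega$ and $v$ is the fixed
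point algebra of some $H'\le\Gamma$. It contains $v$, so $H'\le H$. It is
fixed by $H$, so it is the fixed point algebra of $H$. In each weight,
generation is expressed by the nonvanishing of a determinant, which is a
rational function of $\kappa$. If $H=1$, only the weights of the free
generators have to be considered. This proves (1).

Taking $v$ with rational coefficients, we see that $\W^\Gamma$ is generated
over $\Q(\kappa)$ in weights at most some integer $m$. The same is then true
of $\W^k(\g)^\Gamma$ for transcendental $k$. If $\Gamma=1$, it is true for
all $k$, with $m$ the Coxeter number.

Suppose that (2) fails for subalgebras $A^j$ at levels with $\kappa_j\to0$.
Let $\K$ be a nonprincipal ultrapower of $\R$, and let $\kappa\in\K$ be the
class of $(\kappa_j)$. It is negative and infinitesimal. The ultraproducts of
the real forms of the weight spaces of the $A^j$ form a conformal subalgebra
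of $\W_\K$. It differs from $\Vir$ in some weight at most $n$, so it contains
$\W_\K^\Gamma$ by Theorem \ref{Thm:main}. Hence some $A^j$ contains all
$\Gamma$-invariant vectors of weight at most $m$, and so all
$\Gamma$-invariant vectors. If $\Gamma=1$, this $A^j$ is the whole algebra.
Otherwise the level is transcendental, the ambient algebra is simple, and
$A^j$ is a fixed point algebra by \cite{DM,HMT}. This contradicts the choice
of $A^j$.
\end{proof}

\begin{rmk}\label{Rem:special}
The classification does not hold at all levels. Let $\g$ be simply laced with
root lattice $Q$ and adjoint group $G$. At central charge $r$ the algebra
$\W^k(\g)$ is the fixed point algebra $V_Q^G$ of the lattice vertex operator
algebra \cite{FKRW}. It follows that at central charge $8$ the algebra of
type $E_8$ is a conformal subalgebra of the algebra of type $D_8$. We do not
know whether $\epsilon$ in Corollary \ref{Cor:levels} can be chosen
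independently of $n$, or whether Theorem \ref{Thm:main} holds over
$\C(\kappa)$.
\end{rmk}

\begin{thebibliography}{DLWY}

\bibitem[Ara]{Ara}
T. Arakawa, Introduction to $W$-algebras and their representation theory, in:
\emph{Perspectives in Lie Theory}, Springer INdAM Ser. \textbf{19}, Springer,
2017, 179--250.

\bibitem[ACL]{ACL}
T. Arakawa, T. Creutzig and A. R. Linshaw, $W$-algebras as coset vertex
algebras, \emph{Invent. Math.} \textbf{218} (2019), 145--195.

\bibitem[ALY]{ALY}
T. Arakawa, C. H. Lam and H. Yamada, Parafermion vertex operator algebras and
$W$-algebras, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 4277--4301.

\bibitem[Arn]{Arn}
V. I. Arnold, Indices of singular points of $1$-forms on a manifold with
boundary, convolution of invariants of reflection groups, and singular
projections of smooth surfaces, \emph{Russian Math. Surveys} \textbf{34}
(1979), no. 2, 1--42.

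\bibitem[BW]{BW}
P. Bowcock and G. M. T. Watts, On the classification of quantum $W$-algebras,
\emph{Nuclear Phys. B} \textbf{379} (1992), 63--95.

\bibitem[C]{C}
S. Carpi, Absence of subsystems for the Haag--Kastler net generated by the
energy-momentum tensor in two-dimensional conformal field theory,
\emph{Lett. Math. Phys.} \textbf{45} (1998), 259--267.

\bibitem[CGH]{CGH}
S. Carpi, T. Gaudio and R. Hillier, Classification of unitary vertex
subalgebras and conformal subnets for rank-one lattice chiral CFT models,
\emph{J. Math. Phys.} \textbf{60} (2019), 093505.

\bibitem[CL]{CL}
T. Creutzig and A. R. Linshaw, Trialities of $W$-algebras, \emph{Camb. J.
Math.} \textbf{10} (2022), 69--194.

\bibitem[DK]{DK}
A. De Sole and V. G. Kac, Freely generated vertex algebras and non-linear Lie
conformal algebras, \emph{Comm. Math. Phys.} \textbf{254} (2005), 659--694.

\bibitem[DKV]{DKV}
A. De Sole, V. G. Kac and D. Valeri, Structure of classical (finite and
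affine) $W$-algebras, \emph{J. Eur. Math. Soc.} \textbf{18} (2016),
1873--1908.

\bibitem[DG]{DG}
C. Dong and R. L. Griess, Rank one lattice type vertex operator algebras and
their automorphism groups, \emph{J. Algebra} \textbf{208} (1998), 262--275.

\bibitem[DLWY]{DLWY}
C. Dong, C. H. Lam, Q. Wang and H. Yamada, The structure of parafermion
vertex operator algebras, \emph{J. Algebra} \textbf{323} (2010), 371--381.

\bibitem[DM]{DM}
C. Dong and G. Mason, On quantum Galois theory, \emph{Duke Math. J.}
\textbf{86} (1997), 305--321.

\bibitem[Du]{Du}
B. Dubrovin, Differential geometry of the space of orbits of a Coxeter group,
\emph{Surv. Differ. Geom.} \textbf{4} (1998), 181--211.

\bibitem[Dy]{Dy}
E. B. Dynkin, Semisimple subalgebras of semisimple Lie algebras, \emph{Amer.
Math. Soc. Transl. Ser. 2} \textbf{6} (1957), 111--244.

\bibitem[FF]{FF}
B. Feigin and E. Frenkel, Affine Kac--Moody algebras at the critical level
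and Gelfand--Dikii algebras, \emph{Internat. J. Modern Phys. A} \textbf{7},
Suppl. 1A (1992), 197--215.

\bibitem[FB]{FB}
E. Frenkel and D. Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves},
second edition, Math. Surveys Monogr. \textbf{88}, Amer. Math. Soc., 2004.

\bibitem[FKRW]{FKRW}
E. Frenkel, V. Kac, A. Radul and W. Wang, $W_{1+\infty}$ and $W(gl_N)$ with
central charge $N$, \emph{Comm. Math. Phys.} \textbf{170} (1995), 337--357.

\bibitem[Gi]{Gi}
A. B. Givental, Convolution of invariants of groups generated by reflections
and connected with simple singularities of functions, \emph{Funct. Anal.
Appl.} \textbf{14} (1980), 81--89.

\bibitem[HMT]{HMT}
A. Hanaki, M. Miyamoto and D. Tambara, Quantum Galois theory for finite
groups, \emph{Duke Math. J.} \textbf{97} (1999), 541--544.

\bibitem[KL]{KL}
S. Kanade and A. R. Linshaw, Universal two-parameter even spin
$W_\infty$-algebra, \emph{Adv. Math.} \textbf{355} (2019), 106774.

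\bibitem[LS]{LS}
J. Langerholc and B. Schroer, On the structure of the von Neumann algebras
generated by local functions of the free Bose field, \emph{Comm. Math. Phys.}
\textbf{1} (1965), 215--239.

\bibitem[Li]{Li}
H. Li, Symmetric invariant bilinear forms on vertex operator algebras,
\emph{J. Pure Appl. Algebra} \textbf{96} (1994), 279--297.

\bibitem[L]{L}
A. R. Linshaw, Invariant theory and the Heisenberg vertex algebra, \emph{Int.
Math. Res. Not.} (2012), no. 17, 4014--4050.

\bibitem[Sp]{Sp}
T. A. Springer, Regular elements of finite reflection groups, \emph{Invent.
Math.} \textbf{25} (1974), 159--198.

\bibitem[We]{We}
H. Weyl, \emph{The Classical Groups. Their Invariants and Representations},
Princeton University Press, 1946.

\end{thebibliography}

\end{document}
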